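\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A Short Proof of the Dimension Bound for Kakeya Sets\\ in the First Heisenberg Group
\footnotetext{2010 {\it Mathematics Subject Classification:} Primary 28A75; Secondary 28A78, 42B25.
\endgraf {\it Key words and phrases:} Kakeya set, Heisenberg group, Hausdorff dimension, ham sandwich theorem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract.} J. Liu proved that the least Heisenberg Hausdorff dimension of a Kakeya set in the first Heisenberg group is 3. We give a short proof whose only non-elementary input is the Borsuk--Ulam theorem. It uses no projection theorem, no maximal inequality and no induction.
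\end{minipage}
\end{center}

\section{Introduction}

A Kakeya set in $\R^n$ contains a unit segment in each direction. Such sets have full Hausdorff dimension when $n=2$, by Davies \cite{Da}, and when $n=3$, by Wang--Zahl \cite{WZ}. Liu \cite{Liu} introduced the following analogue in the first Heisenberg group $\HH$.

\begin{defn}\label{def}
We call $E\subset\HH$ a Kakeya set if each open unit segment $\sigma\subset\R^2\times\{0\}$ with midpoint at the origin has a left translate $g\sigma$ contained in $E$.
\end{defn}

\noindent
No measurability is required of $E$. Hausdorff measures $\cH^s_\HH$ and Hausdorff dimension in $\HH$ refer to the Kor\'anyi metric, recalled in Section 2. The purpose of this note is to reprove the main result of \cite{Liu}.

\begin{thm}[Liu]\label{main}
The Heisenberg Hausdorff dimension of a Kakeya set in $\HH$ is at least $3$, and the value $3$ is attained.
\end{thm}

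We know of two earlier proofs, and both are reductions to a substantial theorem. Liu uses the restricted projection theorem of K\"aenm\"aki--Orponen--Venieri \cite{KOV}, which rests on Wolff's work on tangencies of circles (see \cite{Wo}). F\"assler--Pinamonti--Wald \cite{FPW} use the maximal inequality of Pramanik--Yang--Zahl \cite{PYZ}, which rests on the Marcus--Tardos bound for lenses \cite{MT}. Inputs of the same strength can be obtained from decoupling, as in Gan--Guth--Maldague \cite{GGM}, or from polynomial partitioning, induction and a structure theorem for semi-algebraic sets, as in Zahl \cite{Za}. For recent variants of the problem, see \cite{Ch,Ga}.

The proof below needs none of these results. As in \cite{FPW}, we project the horizontal segments to arcs of parabolas. The only obstacle to C\'ordoba's $L^2$ argument \cite{Co} is then that many pairs of parabolas may be nearly tangent. We lift the parabolas to $\R^3$ and bisect, with one polynomial, a small square at each place where many of them are tangent. Two tangent parabolas with different curvatures give a path of three arcs that starts in the square and ends at a point of the opposite sign. So one of the two must be ``cut'' there by the zero set. Each parabola is cut only a few times, and after deleting the cuts the $L^2$ argument goes through.

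Several ingredients are borrowed. Lifting tangent curves to $\R^3$ by their slope is due to Ellenberg--Solymosi--Zahl \cite{ESZ}, and \cite{Za} applies it to approximate tangencies. Cutting lifted curves along the zero set of a polynomial appears in Aronov--Sharir \cite{AS} and Sharir--Zahl \cite{SZ}. Bisecting many boxes at once, and counting zeros on translates of the axis of a tube, is Guth's method for the multilinear Kakeya inequality \cite{Gu}. Sorting pairs of curves by their distance and their degree of tangency goes back to Kolasa--Wolff \cite{KW}, and discarding the points of high multiplicity to \cite{Wo}. Our path is a form of the commutator loop familiar from sub-Riemannian geometry. What we have not found in the literature is its use together with bisection (\textsc{Claim I}), and the resulting direct count of tangent pairs (\textsc{Claim II}).

Liu also asked whether a Kakeya set can have $\cH^3_\HH(E)=0$. We do not answer this, but the proof shows that the Hausdorff measure of $E$ with gauge $r^3\log^{20}(1/r)$ is positive. We do not recover the sharp maximal inequality of \cite{FPW}.

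Section 2 contains the facts we need about $\HH$ and the polynomial ham sandwich theorem. Section 3 contains the proof of Theorem \ref{main}.

\section{Preliminaries}

We write $|\cdot|$ for Lebesgue measure on $\R$ or $\R^2$, and $\|\cdot\|$ for the maximum norm on $\R^2$. The notation $a\lesssim b$ means $a\le Cb$ with an absolute constant $C$. A \emph{quadratic} is a real polynomial $p$ in one variable of degree at most $2$, so that $p''$ is a constant.

The group $\HH$ is $\R^3$ with the product
\[
(x,y,t)(x',y',t')=\big(x+x',\,y+y',\,t+t'+\tfrac12(xy'-x'y)\big).
\]
The Kor\'anyi distance between $g=(x,y,t)$ and $g'=(x',y',t')$ is
\begin{equation}\label{kor}
d_\HH(g,g')=\Big(\big((x-x')^2+(y-y')^2\big)^2+16\theta^2\Big)^{1/4},
\qquad \theta=t-t'+\tfrac12(xy'-x'y).
\end{equation}
Define $\Phi:\HH\to\R^2$ by $\Phi(x,y,t)=(x,\frac12xy-t)$. Up to a change of coordinates, this is the vertical projection used in \cite{FPW}.

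\begin{lem}\label{geom}
\begin{enumerate}
\item[(1)] Let $b\in[0,1]$ and $g\in\HH$, and let $\sigma$ be the unit segment centred at the origin with direction $(1,b,0)$. Then $\Phi(g\sigma)$ is the graph of a quadratic $p$ with $p''=b$ over an interval of length between $\frac12$ and $1$.
\item[(2)] If $B$ is a closed Kor\'anyi ball of radius $r$, then $\big|\Phi(B)+\{0\}\times[0,r^2]\big|\le4r^3$.
\item[(3)] The unit disc in the plane $\{t=0\}$ is a Kakeya set of dimension at most $3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $g=(x,y,t)$ we compute
\[
\Phi\big(g\,(s,bs,0)\big)=\big(x+s,\ \tfrac12xy-t+ys+\tfrac12bs^2\big),
\]
and $s$ ranges over an interval of length $(1+b^2)^{-1/2}$.

(2) Let $g'$ be the centre of $B$ and let $g\in B$. Write $\Phi(g)=(x,z)$ and $\Phi(g')=(x',z')$. By \eqref{kor}, $|x-x'|\le r$ and
\[
|z-z'-y'(x-x')|=\big|\tfrac12(x-x')(y-y')-\theta\big|\le\tfrac14r^2+\tfrac14r^2 .
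\]
So the set in question lies in a parallelogram of width $2r$ and height $2r^2$.

(3) The disc contains every $\sigma$ in Definition \ref{def}. For $0<r<1$, divide it in polar coordinates into $\lesssim r^{-3}$ cells of radial size at most $r$ and angular size at most $r^2$. Two points of one cell have $|\theta|\le r^2/2$, so each cell has Kor\'anyi diameter $\lesssim r$.
\end{proof}

The one theorem that we quote is the following; see \cite[Theorem 2.1.1]{Ma}.

\begin{thm}[Borsuk--Ulam]\label{BU}
If $M>R$, then every continuous odd map from the unit sphere of $\R^M$ to $\R^R$ has a zero.
\end{thm}

It implies the polynomial ham sandwich theorem of Stone--Tukey \cite{ST}. Our measures will be carried by planes, so we include a proof that allows for this.

\begin{lem}\label{ham}
Let $\mu_1,\dots,\mu_R$ be Borel probability measures on $\R^3$, with $R\ge1$. There is a non-zero polynomial $Q$ of degree at most $3R^{1/3}$ such that $\mu_i\{Q\le0\}\ge\frac12$ and $\mu_i\{Q\ge0\}\ge\frac12$ for all $i$.
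\end{lem}

\begin{proof}
The polynomials of degree at most $D=\lceil2R^{1/3}\rceil$ form a space of dimension $\binom{D+3}{3}>R$. For each $j\ge1$, Theorem \ref{BU} gives $Q_j$ in its unit sphere with $\int\arctan(jQ_j)\,d\mu_i=0$ for all $i$. Let $Q$ be the limit of a subsequence. Along it, the integrand tends to $\pi/2$ on $\{Q>0\}$, and it is at least $-\pi/2$ everywhere. Hence $\mu_i\{Q>0\}\le\mu_i\{Q\le0\}$. The other inequality is symmetric.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{geom}(3), it suffices to prove the lower bound. Steps 1--3 concern only quadratics, and the Kakeya set enters in Step 4.

\bigskip
\noindent\emph{Step 1. Cutting the parabolas.}

\smallskip
For a quadratic $p$, put $Jp(x)=(p'(x),p(x))$. We say that $p$ \emph{passes} the lattice point $(n,m)\in\Z\times\Z^2$ if $\|Jp(n)-m\|\le2$.

\medskip
\noindent\textsc{Claim I:} \emph{Let $G\subset\Z\times\Z^2$ consist of $R$ points. One can assign to each quadratic a set of $\lesssim R^{1/3}$ integers, called its cuts, with the following property. If $p$ and $q$ both pass a point $(n,m)\in G$ and $1\le|p''-q''|\le2$, then $n$ is a cut of $p$ or of $q$.}

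\begin{proof}[Proof of \textsc{Claim I}]
We may assume $R\ge1$. Let $S_m=m+[0,1]^2$, and let $Q$ be given by Lemma \ref{ham} for the area measures on the squares $\{n\}\times S_m$, $(n,m)\in G$. For a quadratic $p$ and $u\in W:=[-100,100]^2$, consider the curve
\[
\gamma_{p,u}(x)=(x,\,Jp(x)+u)\in\R^3 .
\]
Call $n\in\Z$ a \emph{cut} of $p$ if the compact set
\[
U_{p,n}=\{u\in W: Q\circ\gamma_{p,u}\text{ has a zero in }[n-7,n+7]\}
\]
has area at least $1/24$.

The map $(x,u)\mapsto\gamma_{p,u}(x)$ is a polynomial bijection of $\R^3$. Hence, for almost every $u$, the polynomial $Q\circ\gamma_{p,u}$ is non-zero, and its degree is at most $2\deg Q$. Each zero lies in at most $15$ of the intervals $[n-7,n+7]$. Therefore $\sum_n|U_{p,n}|\le30|W|\deg Q$, and $p$ has $\lesssim R^{1/3}$ cuts.

Now let $p$, $q$ and $(n,m)$ be as in the claim. By the choice of $Q$, for every $w'\in\R^2$ we have
\[
|\{w\in S_m:Q(n,w)\,Q(n,w')\le0\}|\ge\tfrac12 .
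\]
Integrate this over $w'\in S_m+(2,0)$ and substitute $w'=w+e$. Then $e$ lies in the square $[1,3]\times[-1,1]$, which has area $4$. So for some $e=(e_1,e_2)$ in that square, the set
\[
V=\{w\in S_m:Q(n,w)\,Q(n,w+e)\le0\}
\]
has area at least $1/8$.

Let $f=p-q$, so that $\|Jf(n)\|\le4$ and $1\le|f''|\le2$. Put
\[
\bar x=n-\frac{f'(n)}{f''}+\frac{e_2}{e_1},\qquad
x_1=\bar x+\frac{e_1}{2f''},\qquad x_2=\bar x-\frac{e_1}{2f''}.
\]
Then $x_1,x_2\in[n-7,n+7]$, and Taylor's formula at $n$ gives $\|Jf(x_1)\|\le4+28+49=81$. Since $f$ is a quadratic and $f'(\bar x)=f''e_2/e_1$,
\begin{equation}\label{loop}
Jf(x_1)-Jf(x_2)=(x_1-x_2)\,\big(f'',f'(\bar x)\big)=e .
\end{equation}

For $w\in V$, set $u=w-Jp(n)$, so that $\|u\|\le3$. Starting from $(n,w)$, follow
\[
\gamma_{p,\,u}\ \text{ from $n$ to $x_1$},\qquad
\gamma_{q,\,u+Jf(x_1)}\ \text{ from $x_1$ to $x_2$},\qquad
\gamma_{p,\,u+e}\ \text{ from $x_2$ to $n$}.
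\]
The first two arcs meet at $x_1$ because $f=p-q$, and the last two meet at $x_2$ by \eqref{loop}. So they form a path from $(n,w)$ to $(n,w+e)$, and $Q$ vanishes somewhere on it. The three parameters lie in $W$. Thus every $w\in V$ satisfies
\[
u\in U_{p,n},\qquad\text{or}\qquad u+Jf(x_1)\in U_{q,n},\qquad\text{or}\qquad u+e\in U_{p,n}.
\]
Each parameter differs from $w$ by a vector independent of $w$. Hence $2|U_{p,n}|+|U_{q,n}|\ge|V|\ge1/8$, and $n$ is a cut of $p$ or of $q$.
\end{proof}

\medskip
\noindent\emph{Step 2. Few tangent pairs survive the cuts.}

\smallskip
For $\tau,\ell>0$, say that quadratics $p$ and $q$ are \emph{$(\tau,\ell)$-tangent at $x$} if $f=p-q$ satisfies
\[
\tau\le|f''|<2\tau,\qquad|f'(x)|\le\tau\ell,\qquad|f(x)|\le\tau\ell^2 .
\]

\medskip
\noindent\textsc{Claim II:} \emph{Let $\cP$ be a set of $N$ quadratics, and for each $p\in\cP$ let $I_p$ be an interval of length at most $1$. Let $\tau,\eta>0$ and $0<\ell\le1$. There are sets $X_p\subset\R$ with $|X_p|\lesssim\eta$ such that only $\lesssim\eta^{-3}\ell N^2$ pairs $(p,q)\in\cP^2$ are $(\tau,\ell)$-tangent at some point of $(I_p\setminus X_p)\cap(I_q\setminus X_q)$.}

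\begin{proof}[Proof of \textsc{Claim II}]
Replace each $p(x)$ by $p(\ell x)/(\tau\ell^2)$. The intervals now have length at most $1/\ell$, we must count $(1,1)$-tangent pairs, and we need $|X_p|\lesssim\eta/\ell$.

Say that $p$ \emph{visits} $(n,m)$ if it passes $(n,m)$ and $\operatorname{dist}(n,I_p)\le\frac12$. Each $p$ visits at most $25(1/\ell+2)\le75/\ell$ lattice points. Let $G$ be the set of lattice points with more than $A:=\eta^{-3}\ell^2N$ visitors. Then
\[
\#G\le\frac{75N}{\ell A}=75\,(\eta/\ell)^3 .
\]
Apply \textsc{Claim I} to $G$, and let $X_p$ be the union of the intervals $[n-\frac12,n+\frac12]$ over the cuts $n$ of $p$. Then $|X_p|\lesssim\eta/\ell$.

Suppose that $p$ and $q$ are $(1,1)$-tangent at $x\in(I_p\setminus X_p)\cap(I_q\setminus X_q)$, and let $n$ be an integer nearest to $x$. Taylor's formula gives $\|Jp(n)-Jq(n)\|\le2$. So both visit $(n,m)$, where $m\in\Z^2$ is nearest to the midpoint of $Jp(n)$ and $Jq(n)$. Since $x\notin X_p\cup X_q$, the integer $n$ is a cut of neither, and \textsc{Claim I} shows that $(n,m)\notin G$. Thus $q$ is one of at most $A$ visitors of one of the at most $75/\ell$ points visited by $p$. The number of such pairs is at most $75NA/\ell=75\eta^{-3}\ell N^2$.
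\end{proof}

\medskip
\noindent\emph{Step 3. The $L^2$ argument.}

\medskip
\noindent\textsc{Claim III:} \emph{Let $k\ge1$ be an integer, $\delta=4^{-k}$ and $0<\lambda\le1$. Let $\cP$ be a set of $N$ quadratics such that $p''\in[0,1]$, and $|p''-q''|\ge\delta$ for $p\ne q$. For each $p$, let $Y_p$ be a measurable subset of an interval $I_p$ of length at most $1$, with $|Y_p|\ge\lambda$. Then}
\[
\Big|\bigcup_{p\in\cP}\{(x,z):x\in Y_p,\ 0\le z-p(x)\le\delta\}\Big|\gtrsim\lambda^5k^{-8}\,\delta N .
\]

\begin{proof}[Proof of \textsc{Claim III}]
Here \emph{dyadic} means an integer power of $2$. For dyadic $\tau\in[\delta,1]$ and integers $i\ge0$, let
\[
\cP_{\tau,i}=\{p\in\cP:i\tau\le p''<(i+3)\tau\}.
\]
Fix $\tau$. Any $p,q$ with $|p''-q''|<2\tau$ lie in a common $\cP_{\tau,i}$. Each $p$ lies in at most three of these sets, and each set has at most $3\tau/\delta$ elements. Hence
\begin{equation}\label{pairs}
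\sum_i(\#\cP_{\tau,i})^2\le9N\tau/\delta .
\end{equation}
Apply \textsc{Claim II} to every $\cP_{\tau,i}$, with this $\tau$, with every dyadic $\ell\in[\sqrt\delta,1]$, and with $\eta=c\lambda k^{-2}$. There are $\lesssim k^2$ choices of $(\tau,\ell)$, so each $p$ receives $\lesssim k^2$ sets $X_p$. Remove all of them from $Y_p$, and call the remainder $Y_p'$. If the absolute constant $c\in(0,1)$ is small enough, then $|Y_p'|\ge\lambda/2$. Put
\[
S_{pq}=\{x\in Y_p'\cap Y_q':|p(x)-q(x)|\le\delta\}.
\]
We shall show that
\begin{equation}\label{sum}
\sum_{p,q\in\cP}|S_{pq}|\lesssim k^2\eta^{-3}N .
\end{equation}

The terms with $p=q$ contribute at most $N$. Let $p\ne q$ with $|S_{pq}|>0$, and let $f=p-q$. Attach to this pair the dyadic numbers $\tau\in[\delta,1]$ and $\ell>0$ determined by
\[
\tau\le|f''|<2\tau,\qquad\frac{6\delta}{\tau\ell}<|S_{pq}|\le\frac{12\delta}{\tau\ell}.
\]
By \eqref{pairs}, the pairs with a given $\tau$ and with $\ell>1$ contribute $\lesssim N$ in all.

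Suppose that $\ell\le1$. The set $\{|f'|>\tau\ell\}$ consists of two half-lines, on each of which $\{|f|\le\delta\}$ has measure at most $2\delta/(\tau\ell)$. Hence
\[
\frac{2\delta}{\tau\ell}<\big|S_{pq}\cap\{|f'|\le\tau\ell\}\big|\le\frac{2\tau\ell}{|f''|}\le2\ell .
\]
So the set in the middle is non-empty, and $\delta<\tau\ell^2$. This means that $\ell\ge\sqrt\delta$ and that $p,q$ are $(\tau,\ell)$-tangent at a point of $Y_p'\cap Y_q'$. By \textsc{Claim II} and \eqref{pairs}, the pairs with a given $(\tau,\ell)$ therefore contribute
\[
\lesssim\eta^{-3}\ell\cdot\frac{N\tau}{\delta}\cdot\frac{\delta}{\tau\ell}=\eta^{-3}N .
\]
Summing over $\tau$ and $\ell$ proves \eqref{sum}.

Finally, let $T_p=\{(x,z):x\in Y_p',\ 0\le z-p(x)\le\delta\}$. Then $|T_p|\ge\delta\lambda/2$ and $|T_p\cap T_q|\le\delta|S_{pq}|$. By the Cauchy--Schwarz inequality and \eqref{sum},
\[
\Big|\bigcup_pT_p\Big|\ge\frac{\big(\sum_p|T_p|\big)^2}{\sum_{p,q}|T_p\cap T_q|}
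\gtrsim\frac{(\delta\lambda N)^2}{\delta k^2\eta^{-3}N}\gtrsim\lambda^5k^{-8}\,\delta N .\qedhere
\]
\end{proof}

\medskip
\noindent\emph{Step 4. Conclusion.}

\smallskip
Let $E\subset\HH$ be a Kakeya set. Cover it by countably many closed Kor\'anyi balls with radii in $\{2^{-k}:k\ge3\}$, and let $n_k$ be the number of balls of radius $2^{-k}$. We show that
\begin{equation}\label{goal}
n_k\,2^{-3k}\gtrsim k^{-20}\qquad\text{for some }k\ge3 .
\end{equation}
We may assume that every $n_k$ is finite. Let $F_k\subset\R^2$ be the image under $\Phi$ of the union of the balls of radius $2^{-k}$. This set is compact.

By Lemma \ref{geom}(1), for each $b\in[0,1]$ the set $\Phi(E)$ contains the graph of a quadratic $p_b$ with $p_b''=b$ over an interval $I_b$ with $\frac12\le|I_b|\le1$. The sets
\[
Y_{b,k}=\{x\in I_b:(x,p_b(x))\in F_k\},\qquad k\ge3,
\]
cover $I_b$. Since $\sum_{k\ge3}k^{-2}<\frac12$, the sets $\Theta_k=\{b\in[0,1]:|Y_{b,k}|\ge k^{-2}\}$ cover $[0,1]$. For the same reason, some $\Theta_k$ has outer measure at least $k^{-2}$.

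Fix this $k$ and let $\delta=4^{-k}$. A maximal $\delta$-separated subset of $\Theta_k$ has $N$ elements, where $2\delta N\ge k^{-2}$. Apply \textsc{Claim III} to the corresponding $p_b$ and $Y_{b,k}$, with $\lambda=k^{-2}$. Together with Lemma \ref{geom}(2), it gives
\[
k^{-20}\lesssim\big|F_k+\{0\}\times[0,\delta]\big|\le4n_k2^{-3k},
\]
which is \eqref{goal}.

Every set of diameter $d\in(0,\frac18]$ lies in a closed ball of dyadic radius less than $2d$, and a single point lies in arbitrarily small balls. So \eqref{goal} shows that $E$ has positive Hausdorff measure with gauge $r^3\log^{20}(1/r)$. In particular $\cH^s_\HH(E)>0$ for every $s<3$, and the dimension of $E$ is at least $3$. \qed

\end{document}
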